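\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Ind}{\mathds{1}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\s}[1]{\mathsf{#1}}

\begin{document}

\title{Testing for a Hidden Geometry without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random geometric graph on $k$ points of the sphere $\mathbb{S}^{d-1}$ is hidden in an $n$-vertex Erd\H{o}s--R\'enyi graph of the same constant edge density. Silber, Oren-Loberman and Huleihel showed that it cannot be reliably detected when $d$ grows faster than $(k^2\vee k^6/n^3)\log^2k$. Their proof, like the independent one of Bok, Li and Yu, truncates the likelihood ratio and compares Wishart and GOE matrices.

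We give a short proof that uses neither device. Revealing the edges one at a time in Gram--Schmidt coordinates bounds the ordinary second moment of a small geometric graph, and Parseval's identity transfers this bound to the planted model. The argument also removes the factor $\log^2k$, and gives a low-degree lower bound up to degree of order $\sqrt d$.
\end{abstract}

\section{Introduction}

Many network models attach an unobserved feature vector to each vertex and join two vertices when their features are similar. The resulting edges are dependent, but the dependence weakens as the number of features grows. Bubeck, Ding, Eldan and R\'acz~\cite{BDER} found where it ceases to be visible: a dense geometric graph on $n$ points of $\mathbb{S}^{d-1}$ can be told from an Erd\H{o}s--R\'enyi graph if $d/n^3\to0$, and cannot if $d/n^3\to\infty$.

\subsection{A planted geometric structure}

Silber, Oren-Loberman and Huleihel~\cite{SOH}, and independently Bok, Li and Yu~\cite{BLY}, asked what happens when only $k$ unknown vertices carry features. Up to logarithmic factors, the critical dimension is then $k^2\vee k^6/n^3$. Below it, one counts signed triangles, either in the whole graph or in every set of $k$ vertices. Above it, no test succeeds.

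The impossibility statement \cite[Theorem~1]{SOH} is the main theorem of that paper, and has by far the longest proof. The latent Wishart matrix is conditioned on norm constraints for all of its principal submatrices. The resulting $\chi^2$-divergence is split into divergences of orders four, five and six. These are bounded through an expansion of the Wishart density, a Lipschitz extension, a log-Sobolev inequality, and a formula for the effect of normalizing by the diagonal. Finally, an exponential moment of the cube of a hypergeometric variable is estimated over several ranges.

\subsection{Main contributions}

We prove a stronger form of this theorem in two steps.
\begin{enumerate}
\item \emph{A small geometric graph has a small second moment.} On $z\le c\sqrt d$ vertices, its likelihood ratio has second moment at most $\exp(C(1+z^3/d))$. To see this, we reveal the edges one at a time and study the sum $V$ of the squared biases of their conditional probabilities. This sum is at most a quartic function of Gaussian variables, which has no exponential moments. But probabilities are bounded, so also $V\le z^2$. The smaller of the two bounds grows at most quadratically, and this is why no truncation is needed.
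\item \emph{Parseval's identity does the planting.} The second moments of the geometric and planted models are nonnegative combinations of the same Fourier weights. The first step bounds each weight, and the resulting series can be summed at once. No analysis of overlaps is needed.
\end{enumerate}
The only non-elementary tool in this proof is Gaussian concentration for Lipschitz functions. There are two by-products. Stopping the series early gives a low-degree lower bound. Our concentration estimate also gives a short analysis of the scan test, so we include the matching upper bounds.

\subsection{Related work}

The closest works are \cite{SOH} and \cite{BLY}. The latter has a planted set of random size and also allows vanishing density. It reaches the dense threshold by a truncated second moment and a Wishart--GOE comparison. It also gives a bound by tensorization of relative entropy, which for constant density needs $d$ above $k^2\vee k^4/n$ and so misses the threshold for large $k=o(n)$.

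Several of our ingredients have earlier sources. Gram--Schmidt coordinates were used for geometric graphs by Brennan, Bresler and Nagaraj~\cite{BBN}. Hunter, Milojevi\'c and Sudakov~\cite{HMS25,HMS26} expose these coordinates successively to estimate the probability of a prescribed graph, on a pseudorandomness event for the latent vectors. We need much less precision and no such event. The comparison of spherical coordinates with Gaussians follows Diaconis and Freedman~\cite{DF}. Lemma~\ref{lem:seq} is a discrete form of the familiar Cauchy--Schwarz argument for exponential martingales under a Novikov-type condition. The expression for the Fourier coefficients of a planted model is standard in low-degree calculations~\cite{Hopkins}, and is used for that purpose in \cite{SOH}. The ordered wedge sums in Section~\ref{sec:scan} appear in the constrained scan test of \cite{BLY}.

\subsection{Notation}

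We write $[n]=\{1,\dots,n\}$, $(n)_v=n(n-1)\cdots(n-v+1)$, $a\vee b=\max\{a,b\}$, $a\wedge b=\min\{a,b\}$ and $[a]_+=a\vee0$. The Frobenius norm is $\|\cdot\|_F$. The standard normal density and distribution function are $\phi$ and $\Phi$. For laws on a finite set, $d_{\s{TV}}$ is the total variation distance and $1+\chi^2(P\|Q)=\sum_aP(a)^2/Q(a)$. Limits are taken as $n\to\infty$, with $k$ and $d$ depending on $n$. All constants depend only on the edge density $q$.

\section{Setup and Problem Statement}

Fix $q\in(0,1)$, and let $d\ge2$ and $3\le k\le n$. The Erd\H{o}s--R\'enyi law on vertex set $[z]$ is denoted by $\calG(z,q)$. For the geometric law $\calG_d(z,q)$, draw $\bx_1,\dots,\bx_z$ independently and uniformly from $\mathbb{S}^{d-1}$, and join $i$ and $j$ when $\langle\bx_i,\bx_j\rangle\ge t_{q,d}$. The threshold $t_{q,d}$ is the one that gives this event probability $q$.

\begin{definition}[Planted random geometry {\cite{SOH}}]
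We observe the adjacency matrix $A$ of a graph on $[n]$. Under $\calH_0$, its law is $\calG(n,q)$. Under $\calH_1$, a uniformly random $k$-set $\calK$ carries a sample of $\calG_d(k,q)$, and each pair not contained in $\calK$ is independently an edge with probability $q$.
\end{definition}

The \emph{risk} of a test is the sum of its two error probabilities. The smallest possible risk is $\s{R}^\star=1-d_{\s{TV}}(\pr_{\calH_0},\pr_{\calH_1})$. \emph{Strong detection is impossible} if $\liminf\s{R}^\star>0$, and \emph{weak detection is impossible} if $\s{R}^\star\to1$. With $\chi^2=\chi^2(\pr_{\calH_1}\|\pr_{\calH_0})$, the standard inequalities between divergences \cite[Sec.~2.4]{Tsybakov} give
\begin{equation}\label{eq:risk}
\s{R}^\star\ge\frac{1}{2(1+\chi^2)}
\qquad\text{and}\qquad
\s{R}^\star\ge1-\frac12\sqrt{\chi^2}.
\end{equation}

\section{Main Results}

Define
\[
\rho\triangleq\frac{k^6}{n^3d},
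\qquad
\Psi(x)\triangleq\sum_{v\ge3}\Big(\frac xv\Big)^{v/3}.
\]
The function $\Psi$ is finite and increasing on $[0,\infty)$, and $\Psi(x)\le\Psi(1)x$ for $x\le1$.

\paragraph{Statistical lower bounds.} The following is our main theorem.

\begin{theorem}[Impossibility of detection]\label{thm:main}
There are constants $c,C>0$ such that, whenever $k\le c\sqrt d$,
\begin{equation}\label{eq:main}
\chi^2(\pr_{\calH_1}\|\pr_{\calH_0})\le\Psi(C\rho).
\end{equation}
In this range, strong detection is impossible if $\rho=O(1)$. If $\rho\to0$, then $d_{\s{TV}}(\pr_{\calH_0},\pr_{\calH_1})=O(\sqrt\rho)$, and weak detection is impossible.
\end{theorem}

Theorem~1 of \cite{SOH} rules out strong detection when
\[
\frac{d}{k^2\log^2k}\to\infty
\qquad\text{and}\qquad
\frac{dn^3}{k^6\log^2k}\to\infty,
\]
and the remark after it rules out weak detection when the second $\log^2k$ is replaced by a faster growing function. The displayed conditions imply $k/\sqrt d\to0$ and $\rho\to0$, so Theorem~\ref{thm:main} contains both statements.

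\paragraph{Upper bounds.} For $S\subseteq[n]$, the signed triangle count is
\[
\s{T}_S\triangleq\sum_{\{\ell,i,j\}\in\binom S3}(A_{\ell i}-q)(A_{\ell j}-q)(A_{ij}-q).
\]
As in \cite{SOH}, we take its first two moments from \cite[Lemma~3 and eq.~(29)]{BDER}: there is $c_q>0$ such that, under $\calG_d(k,q)$,
\begin{equation}\label{eq:moments}
\E\,\s{T}_{[k]}\ge2\tau,\qquad
\s{Var}(\s{T}_{[k]})\le k^3+\frac{3k^4}{d},
\qquad\text{where }\ \tau\triangleq\frac{c_q}{2\sqrt d}\binom k3.
\end{equation}
These estimates are used only for the next theorem.

\begin{theorem}[Strong detection]\label{thm:upper}
There is a constant $c'>0$ for which the following hold.
\begin{enumerate}
\item If $\rho\to\infty$, the risk of the test $\Ind\{\s{T}_{[n]}\ge\tau\}$ tends to zero.
\item If $d\le c'\big(\frac{k^2}{\log n}\wedge\frac{k^3}{\log^3n}\big)$, the risk of the test $\Ind\{\max_{|S|=k}\s{T}_S\ge\tau\}$ tends to zero.
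\end{enumerate}
\end{theorem}

The second condition holds once $k^2/(d\log^2n)$ exceeds a large constant, so this recovers \cite[Theorem~2]{SOH}.

\paragraph{Computational lower bounds.} Let $\calL=\mathrm{d}\pr_{\calH_1}/\mathrm{d}\pr_{\calH_0}$, and let $\calL_{\le D}$ be its orthogonal projection in $L^2(\pr_{\calH_0})$ onto the polynomials of degree at most $D$ in the entries of $A$.

\begin{theorem}[Low-degree bound]\label{thm:low}
Let $c,C$ be as in Theorem~\ref{thm:main}. For every $k\le n$ and $D\le c\sqrt d/2$, we have $\E_{\calH_0}[\calL_{\le D}^2]\le1+\Psi(C\rho)$.
\end{theorem}

The principal case of \cite[Theorem~3]{SOH} assumes $k=\Omega(\sqrt n)$ and $\rho\log^3d\le n^{-\varepsilon}$, and reaches degree of order $\log n/\log\log n$ using the Fourier estimates of \cite{BB}. In that case $d=\Omega(n^\varepsilon)$, so Theorem~\ref{thm:low} reaches degree $\Omega(n^{\varepsilon/2})$. We do not revisit the other assertions of that theorem.

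\paragraph{A common estimate.} All three proofs involve a strictly lower triangular $z\times z$ matrix $B$ and its Gram matrix $W=BB^T$. We reveal the entries of $B$ in \emph{reading order}: row by row, and from left to right within a row. Since
\begin{equation}\label{eq:W}
W_{ij}=\sum_{\ell<i}B_{i\ell}B_{j\ell}\qquad(i\le j),
\end{equation}
both $W_{ii}$ and $W_{ij}$ are known before $B_{ji}$ is revealed, for every $i<j$.

\begin{lemma}\label{lem:gram}
Let the entries of $B$ below the diagonal be i.i.d., either standard normal or centered $\s{Bern}(q)$ variables. There is a random variable $U\ge0$ with
\[
\|W\|_F^2\le16z^3+8U^4
\qquad\text{and}\qquad
\pr(U>u)\le e^{-u^2/2}\quad\text{for all }u\ge0.
\]
\end{lemma}

\begin{proof}
The quantity $Y=\|W\|_F^{1/2}$ is the Schatten $4$-norm of $B$, that is, the $\ell_4$-norm of its singular values. It is a norm bounded by $\|B\|_F$, so it is a convex, $1$-Lipschitz function of the entries. Every such function of independent standard normal variables, or of independent variables lying in intervals of length one, satisfies $\pr(Y>\E Y+u)\le e^{-u^2/2}$ \cite[Thms.~5.6 and~6.10]{BLM}. Set $U=[Y-\E Y]_+$. By \eqref{eq:W}, $\E W_{ii}^2\le z^2$, and $\E W_{ij}^2\le z$ for $i\ne j$. Thus $(\E Y)^4\le\E Y^4\le2z^3$, and $Y^4\le8(\E Y)^4+8U^4$ gives the claim.
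\end{proof}

\section{Proofs of Upper Bounds}

This section proves Theorem~\ref{thm:upper} and is not needed for the lower bounds. Either hypothesis of the theorem gives $d/k^3\to0$, and hence $k\to\infty$. Under $\calH_1$ we condition on $\calK$. By \eqref{eq:moments},
\begin{equation}\label{eq:cheb}
\E\,\s{T}_\calK\ge2\tau,\qquad
\s{Var}(\s{T}_\calK)/\tau^2=O(d/k^3+1/k^2)\to0.
\end{equation}

\subsection{Signed triangle test}

Consider a triangle with a vertex outside $\calK$. Each of its two edges at that vertex is independent of all other edges, and no other triangle contains both. Its term in $\s{T}_{[n]}$ is therefore centered and uncorrelated with all other terms. So under $\calH_1$, the count $\s{T}_{[n]}$ has mean at least $2\tau$ and variance at most $n^3+\s{Var}(\s{T}_\calK)$. Under $\calH_0$, it likewise has mean zero and variance at most $n^3$. Since $n^3/\tau^2=O(1/\rho)$, Chebyshev's inequality proves the first item.

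\subsection{Triangle scan test}\label{sec:scan}

The error under $\calH_1$ vanishes by \eqref{eq:cheb} and Chebyshev's inequality. Under $\calH_0$, put $B_{ji}=A_{ij}-q$ for $i<j\le k$, so that $\s{T}_{[k]}=\sum_{i<j}W_{ij}B_{ji}$. Hoeffding's lemma gives $\E e^{xB_{ji}}\le e^{x^2/8}$ for real $x$. Applying it conditionally, in reading order, we obtain
\[
\E\exp\big(\eta\s{T}_{[k]}-\eta^2\|W\|_F^2/8\big)\le1\qquad(\eta>0).
\]
Let $y=16k^3+128k^2\log^2n$ and $\eta=4\tau/y$. Markov's inequality, and Lemma~\ref{lem:gram} with $u^2=4k\log n$, give
\[
\pr_{\calH_0}(\s{T}_{[k]}\ge\tau)\le e^{-2\tau^2/y}+\pr(\|W\|_F^2>y)\le e^{-2\tau^2/y}+n^{-2k}.
\]
By hypothesis $yk\log n\le144c'k^6/d$, which is at most $\tau^2$ if $c'$ is small. The probability above is then at most $2n^{-2k}$. A union bound over the at most $n^k$ sets $S$ proves the second item.\qed

\section{Proofs of Lower Bounds}

\subsection{Information-theoretic lower bounds}

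In this subsection we establish Theorem~\ref{thm:main}, with
\[
\lambda\triangleq\frac{2}{q^2(1-q)^2}\ge32,
\qquad
c\triangleq\frac1{20\lambda}.
\]

\subsubsection{Revealing one edge at a time}

We first bound the second moment of any sequence of bits in terms of their conditional biases. The filtration may contain more information than the bits themselves.

\begin{lemma}\label{lem:seq}
Let $\xi=(\xi_1,\dots,\xi_N)\in\{0,1\}^N$ have law $P$ and be adapted to a filtration $(\calF_j)_{j=0}^N$. Let $p_j=\pr(\xi_j=1\mid\calF_{j-1})$, $V=\sum_j(p_j-q)^2$ and $Q=\s{Bern}(q)^{\otimes N}$. Then
\[
1+\chi^2(P\|Q)\le\big(\E e^{\lambda V}\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\ell_j=p_j/q$ if $\xi_j=1$, and $\ell_j=(1-p_j)/(1-q)$ otherwise. The product $\Lambda=\prod_j\ell_j$ is positive almost surely. For $b\in\{0,1\}$,
\[
\E\big[\Ind\{\xi_j=b\}/\ell_j\mid\calF_{j-1}\big]\le q^b(1-q)^{1-b},
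\]
with equality unless $b$ has conditional probability zero. Successive conditioning gives $\E[\Ind\{\xi=a\}/\Lambda]\le Q(a)$ for each $a\in\{0,1\}^N$. By Cauchy--Schwarz, $P(a)^2\le Q(a)\,\E[\Ind\{\xi=a\}\Lambda]$. Dividing by $Q(a)$ and summing, we get $1+\chi^2(P\|Q)\le\E\Lambda$.

Next, with $\delta=p_j-q\in[-1,1]$,
\[
\E[\ell_j^2\mid\calF_{j-1}]
=\frac{p_j^3}{q^2}+\frac{(1-p_j)^3}{(1-q)^2}
=1+\frac{3\delta^2}{q(1-q)}+\frac{(1-2q)\delta^3}{q^2(1-q)^2}
\le e^{\lambda\delta^2}.
\]
Successive conditioning now gives $\E[\Lambda^2e^{-\lambda V}]\le1$. By Cauchy--Schwarz again, $\E\Lambda\le(\E e^{\lambda V})^{1/2}$.
\end{proof}

\subsubsection{Second moment of a small geometric graph}

Let $M_z\triangleq1+\chi^2(\calG_d(z,q)\|\calG(z,q))$.

\begin{prop}\label{prop:geo}
If $2\le z\le c\sqrt d$, then $M_z\le\exp\big(25\lambda(1+z^3/d)\big)$.
\end{prop}

\begin{proof}
Put $s=d-z-1$ and $\theta=\sqrt s\,t_{q,d}$. Since $d\ge16z^2$, we have $s\ge d/2$ and $d/s\le1+3z/d$.

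\smallskip\noindent\emph{Step 1: Gaussian coordinates.}
Let $\bfe_1,\dots,\bfe_z$ be the Gram--Schmidt orthonormalization of $\bx_1,\dots,\bx_z$. Define a strictly lower triangular matrix by $B_{ji}=\sqrt s\,\langle\bx_j,\bfe_i\rangle$ for $i<j$, and let $W=BB^T$. As $\bx_i$ is a unit vector in the span of $\bfe_1,\dots,\bfe_i$, its coordinate along $\bfe_i$ is $r_i\triangleq[1-W_{ii}/s]_+^{1/2}$. Expanding $\sqrt s\,\langle\bx_i,\bx_j\rangle$ in this basis shows that the graph is the following function of $B$:
\begin{equation}\label{eq:edge}
A_{ij}=\Ind\big\{r_iB_{ji}+W_{ij}/\sqrt s\ge\theta\big\}\qquad(i<j).
\end{equation}

Given $\bx_1,\dots,\bx_{j-1}$, the vector $(\langle\bx_j,\bfe_i\rangle)_{i<j}$ is distributed as the first $m=j-1$ coordinates of a uniform point of $\mathbb{S}^{d-1}$. Its density at $y\in\mathbb{R}^m$ is
\[
\frac{\Gamma(d/2)}{\pi^{m/2}\,\Gamma((d-m)/2)}\,\big[1-\|y\|^2\big]_+^{(d-m-2)/2}
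\le\Big(\frac d{2\pi}\Big)^{m/2}e^{-s\|y\|^2/2}.
\]
Here we used $d-m-2\ge s$, and applied $m$ times the log-convexity bound $\Gamma(x+\frac12)\le\sqrt x\,\Gamma(x)$. So the rows of $B$ are independent, and the density of $(B_{ji})_{i<j}$ is at most $(d/s)^{(j-1)/2}$ times the standard Gaussian density. The product of these factors is at most $(1+3z/d)^{z^2/4}\le e^{z^3/d}$.

Let $\tilde P$ be the law of the graph \eqref{eq:edge} when the $B_{ji}$ are instead i.i.d.\ $\calN(0,1)$. We have shown that $\calG_d(z,q)\le e^{z^3/d}\tilde P$ pointwise, and therefore
\begin{equation}\label{eq:dom}
M_z\le e^{2z^3/d}\big(1+\chi^2(\tilde P\|\calG(z,q))\big).
\end{equation}
The density bound for $B_{21}=\sqrt s\,\langle\bx_1,\bx_2\rangle$ also locates the threshold. It gives $q\le(1+3z/d)\Phi(-\theta)$ and $1-q\le(1+3z/d)\Phi(\theta)$, whence
\begin{equation}\label{eq:theta}
|\Phi(-\theta)-q|\le3z/d.
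\end{equation}

\smallskip\noindent\emph{Step 2: The bias of an edge.}
From now on the $B_{ji}$ are i.i.d.\ $\calN(0,1)$, revealed in reading order. Just before $B_{ji}$ is revealed, $r_i$ and $W_{ij}$ are known. Just after, $A_{ij}$ is known. Thus Lemma~\ref{lem:seq} applies to $\tilde P$, with conditional probabilities
\[
p_{ij}=f(W_{ij}/\sqrt s,\,r_i),
\qquad\text{where }f(w,r)\triangleq\pr_{g\sim\calN(0,1)}(rg+w\ge\theta).
\]
For all $w\in\mathbb{R}$ and $r\in[0,1]$,
\[
|f(w,r)-f(0,1)|\le|w|+2(1-r).
\]
This is trivial for $r<1/2$. For $r\ge1/2$ we have $f=\Phi(x)$ with $x=(w-\theta)/r$, and the two partial derivatives have absolute values $\phi(x)/r\le1$ and $|x|\phi(x)/r\le1$. Since $f(0,1)=\Phi(-\theta)$ and $1-r_i\le1-r_i^2\le W_{ii}/s$, we deduce from \eqref{eq:theta} that
\[
|p_{ij}-q|\le\frac{|W_{ij}|}{\sqrt s}+\frac{2W_{ii}}{s}+\frac{3z}{d}.
\]
Square this and sum over $i<j$. Using $s\ge d/2$ and $d\ge16z^2$, we get
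\begin{equation}\label{eq:V}
V=\sum_{i<j}(p_{ij}-q)^2
\le\frac3d\sum_{i\ne j}W_{ij}^2+\frac{48z}{d^2}\sum_iW_{ii}^2+\frac{27z^4}{2d^2}
\le\frac3d\|W\|_F^2+1.
\end{equation}

\smallskip\noindent\emph{Step 3: The exponential moment.}
We also have the trivial bound $V\le z^2$. Combining it with \eqref{eq:V}, Lemma~\ref{lem:gram} and $a\wedge b\le\sqrt{ab}$ gives
\[
V\le1+\frac{48z^3}{d}+\Big(z^2\wedge\frac{24U^4}{d}\Big)
\le1+\frac{48z^3}{d}+\frac{5z}{\sqrt d}\,U^2.
\]
Our choice of $c$ ensures that $5\lambda z/\sqrt d\le1/4$. The tail bound on $U$ gives $\E e^{U^2/4}\le1+\int_1^\infty x^{-2}\,\mathrm{d}x=2$. Hence $\E e^{\lambda V}\le2\exp(\lambda+48\lambda z^3/d)$. By \eqref{eq:dom} and Lemma~\ref{lem:seq},
\[
M_z\le\sqrt2\,\exp\big(\lambda/2+(24\lambda+2)z^3/d\big)\le\exp\big(25\lambda(1+z^3/d)\big).\qedhere
\]
\end{proof}

\subsubsection{Second moment of the planted graph}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
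For a set $\alpha$ of vertex pairs, let $S(\alpha)$ be the set of their endpoints, and let
\[
\psi_\alpha(A)\triangleq\prod_{\{i,j\}\in\alpha}\frac{A_{ij}-q}{\sqrt{q(1-q)}}.
\]
These functions form an orthonormal basis under the Erd\H{o}s--R\'enyi law. Define the Fourier weights
\[
w_v\triangleq\sum_{\alpha:\,S(\alpha)=[v]}\big(\E_{\calG_d(v,q)}\psi_\alpha\big)^2.
\]
Then $w_0=1$ and $w_1=0$. Also $w_2=0$, because each edge has probability $q$. Any $v$ vertices of $\calG_d(z,q)$ induce a sample of $\calG_d(v,q)$, so Parseval's identity reads $M_z=\sum_{v\le z}\binom zvw_v$. All terms are nonnegative, and $\binom zv\ge(z/v)^v$. Hence
\begin{equation}\label{eq:w}
w_v\le(v/z)^vM_z\qquad\text{for all integers }z\ge v\ge3.
\end{equation}

Under $\calH_1$ and given $\calK$, the mean of $\psi_\alpha$ is its mean in the geometric graph if $S(\alpha)\subseteq\calK$. Otherwise $\psi_\alpha$ has an independent centered factor, and its mean is zero. A fixed set of $v$ vertices lies in $\calK$ with probability $(k)_v/(n)_v\le(k/n)^v$. So Parseval's identity for the planted model reads
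\begin{equation}\label{eq:parseval}
\chi^2(\pr_{\calH_1}\|\pr_{\calH_0})=\sum_{v=3}^kE_v,
\qquad
E_v\triangleq\sum_{|S(\alpha)|=v}(\E_{\calH_1}\psi_\alpha)^2=\binom nv\Big(\frac{(k)_v}{(n)_v}\Big)^2w_v.
\end{equation}

Fix $v$ with $3\le v\le z_*\triangleq\lfloor c\sqrt d\rfloor$. The auxiliary size $z$ in \eqref{eq:w} is ours to choose, and it may exceed $k$. Take $z=\lceil(vz_*^2)^{1/3}\rceil$. Then
\[
v\le z\le z_*
\qquad\text{and}\qquad
c^2vd/4\le z^3\le8c^2vd\le vd.
\]
Proposition~\ref{prop:geo} thus gives $M_z\le e^{50\lambda v}$. Using \eqref{eq:w} and $\binom nv\le(en/v)^v$, we obtain
\begin{equation}\label{eq:Ev}
E_v\le\Big(\frac{ek^2}{nz}\Big)^ve^{50\lambda v}\le\Big(\frac{C\rho}{v}\Big)^{v/3}
\qquad\text{for }3\le v\le c\sqrt d,
\end{equation}
where $C=4e^{3+150\lambda}/c^2$. If $k\le c\sqrt d$, this covers every term of \eqref{eq:parseval}, and \eqref{eq:main} follows. The statements about detection then follow from \eqref{eq:risk}.
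\end{proof}

\subsection{Computational bounds}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
A set of at most $D$ pairs has at most $2D\le c\sqrt d$ endpoints, and \eqref{eq:Ev} holds for every $k\le n$. Therefore
\[
\E_{\calH_0}[\calL_{\le D}^2]=\sum_{|\alpha|\le D}(\E_{\calH_1}\psi_\alpha)^2\le1+\sum_{3\le v\le 2D\wedge k}E_v\le1+\Psi(C\rho).\qedhere
\]
\end{proof}

\section{Conclusion and Outlook}

Throughout the impossible regime of \cite{SOH}, the ordinary second moment of the likelihood ratio tends to one, and this follows from a single estimate for the unplanted model. Two questions are left by the argument.
\begin{itemize}
\item For $k\ge\log^2n$ and $\rho\to0$, our bounds do not cover dimensions between the orders $k^2/\log n$ and $k^2$. The restriction $z\le c\sqrt d$ is essential to Step~3 of Proposition~\ref{prop:geo}, so this window needs a further idea.
\item Our constants deteriorate as $q\to0$. It would be interesting to know whether a sharper estimate of the edge biases gives the right dependence on $q$ in the sparse regime studied in \cite{BLY}.
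\end{itemize}

\end{document}
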